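# Zeta sums: friable approximation in the conjectured range, and larger extreme values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Yang's conjecture on approximating $\sum_{n\le x}n^{it}$ by a sum over friable integers holds, with any exponent $A>1$, outside a single small set of $t$. We also improve the known lower bounds for these sums for short lengths, in the transition range, and on prescribed intervals. As a corollary, the constant in Soundararajan's lower bound for $|\zeta(\frac12+it)|$ on $[T,2T]$ rises from $1$ to $\sqrt2$. All results are unconditional.

## 1. Known and new results

Let $P^+(n)$ and $P^-(n)$ be the largest and smallest prime factors of $n$, and let $\log_j$ be the $j$-fold logarithm. Put
$$S(x,t)=\sum_{n\le x}n^{it},\qquad \Psi(x,y;t)=\sum_{n\le x,\ P^+(n)\le y}n^{it},\qquad \Psi(x,y)=\Psi(x,y;0).$$

### 1.1. Friable approximation

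Following Granville and Soundararajan [GS], Yang [Y] conjectured that for some $A>0$,
$$S(x,t)=\Psi(x,y;t)+o(\Psi(x,y)),\qquad y=(\log T+\log^2x)(\log_2T)^A, \tag{1}$$
uniformly for $x\le T$ and $2T\le t\le5T$. Under RH he proved the approximation for $y\ge(\log T\log x)^2(\log_2T)^{12}$. Dong, Zhao and Zhou [DZZ] proved (1) under RH for $x\ge T^a$ and $A>6$. They also showed that the full conjecture implies the Lindelöf hypothesis.

The best unconditional result I know is Theorem 1.1 of Dong, Wang and Zhang [DWZ]. For each $x\le T^{1/3}$ and $y\ge\log x\log T(\log_2T)^5$, it gives the approximation with error $O(\Psi(x,y)/(\log_2T)^2)$, outside a set of measure $T^{1-1/\log x}$. This set depends on $x$, and the bound on its measure is not $o(T)$ when $x$ is a power of $T$.

That theorem also gives $|S(x,t)|\le\Psi(x,y)$ for $y$ as in (1) with $A=5$. Here the proof yields an exceptional set of measure $T^{1-c/(\log_2T)^2}$, although the statement is printed with $\log_2x$.

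**Theorem 1.** There is an absolute constant $C$ with the following property. Let $T$ be large, let $2\le\lambda\le\log T$, and let $I$ be any interval of length $T$. There is a set $E\subset I$ with
$$\operatorname{meas}E\le T^{1-\log\lambda/(11\log_2T)}$$
such that, for all $t\in I\setminus E$, all $2\le x\le T$ and all
$$y\ge C\lambda^2(\log T\log_2T+\log^2x),$$
we have $|S(x,t)|\le\Psi(x,y)$ and
$$S(x,t)-\Psi(x,y;t)\ll\lambda\left(\frac{\log T\log_2T}{\min(y,\log^5T)}\right)^{1/2}\Psi(x,y).$$

Only the case $x>y$ has content, so $\lambda=e^{11}$ already gives the approximation theorem of [DWZ]. The choices $\lambda=(\log_2T)^{(A-1)/3}$ and $\lambda=(\log T)^{\varepsilon/3}$ give the following.

**Corollary 1.** For every fixed $A>1$, (1) holds simultaneously for all $x\le T$, outside a set of $t$ of measure $O(T^{1-(A-1)\log_3T/(33\log_2T)})$. If $(\log_2T)^A$ is replaced by $(\log T)^\varepsilon$, with $0<\varepsilon\le1$, the exceptional set has measure $O(T^{1-\varepsilon/33})$.

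### 1.2. Large values of short sums

The lower bounds in [DWZ] are stated for $t\in[1,T]$. Since $|S(x,1)|\gg x$, they should be read with small $t$ removed. Our statements remove small $t$ explicitly.

For $\log x\le\sqrt{\log T}$, Theorem 1.3 of [DWZ] gives values of size
$$\Psi\left(x,\ \left(\tfrac14+o(1)\right)\frac{\log T\log_2T}{\max(\log_2x-\log_3T,\log_3T)}\right).$$
This follows Munsch's result [M] for characters modulo a prime $q$. When $\log x=(\log T)^\sigma$, the friability parameter has order only $\log T$. For characters, the recent preprint [P] obtains bounds of the shapes $\Psi(x,(b/\sigma)\log q)$ and $\Psi(x,c\log q\log_2q)-O(x/\log_2q)$. The latter is informative only for very short sums.

We remove the denominator, with no error term. We also determine the order of the large deviation rate.

**Theorem 2.** Let $y$ be large and $\log^2x\le y\le x/2$.

(a) For every $T>0$, with an absolute constant $C$,
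$$\operatorname{meas}\{t\in[0,T]:\operatorname{Re}S(x,t)\ge\Psi(x,y)\}\ge Te^{-Cy/\log y}.$$
Likewise, for a prime $q>2y$, at least $(q-1)e^{-Cy/\log y}$ characters modulo $q$ satisfy $\operatorname{Re}\sum_{n\le x}\chi(n)\ge\Psi(x,y)$.

(b) If also $y\ge(\log x)^{2+\varepsilon}$ and $y\log y\le\log T$, then for some $c_\varepsilon>0$,
$$\operatorname{meas}\{t\in[0,T]:|S(x,t)|\ge\Psi(x,y)\}\ll_\varepsilon Te^{-c_\varepsilon y/\log y}.$$

Take $y=c\log T\log_2T$ in (a), with $c$ small. The measure is then at least $T^{3/4}$, so
$$\max_{\sqrt T\le t\le T}|S(x,t)|\ge\Psi(x,c\log T\log_2T)\qquad\left(\log T\log_2T\le x\le e^{\sqrt{\log T}}\right).$$
The same bound, with $q$ in place of $T$, holds for the maximum over non-principal characters modulo a large prime $q$. In this range Theorem 1 gives $|S(x,t)|\le\Psi(x,C'\log T\log_2T)$ outside its exceptional set.

### 1.3. The transition range

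Write $\log x=\tau\sqrt{\log T\log_2T}$. For $\tau=(\log_2T)^{o(1)}$, the known lower bound ([DWZ, Theorem 1.4] and [DSWZZ], following Hough [Ho]) is
$$\sqrt x\exp\left((g+o(1))\sqrt{\log T/\log_2T}\right). \tag{2}$$
Here $g=A(\tau+\tau')$, where $\tau=\int_A^\infty e^{-v}v^{-1}dv$ and $\tau'=\int_A^\infty e^{-v}v^{-2}dv$. Integration by parts shows that $g=e^{-A}<1$.

Define
$$\Phi(u,V)=\begin{cases}u\log(eV/u),&0<u\le V,\\ V,&u\ge V.\end{cases}$$
This function is homogeneous of degree one and nondecreasing in each variable.

**Theorem 3.** Let $x\le X<T$ and $N=T/X$. As $N\to\infty$, uniformly for $\log x\ge(\log N)^{1/4}$,
$$\max_{X\le t\le T}|S(x,t)|\ge\sqrt x\exp\left((1+o(1))\,\Phi\left(\frac{\log x}{\log_2N},\sqrt{\frac{2\log N\log_3N}{\log_2N}}\right)\right).$$

Take $X=x$. For fixed $\tau$, this replaces $g<1$ in (2) by the unbounded quantity $(\tau/2+o(1))\log_4T$. It also gives
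$$\max_{x\le t\le T}|S(x,t)|\ge\sqrt x\exp\left((\sqrt2+o(1))\sqrt{\frac{\log(T/x)\log_3(T/x)}{\log_2(T/x)}}\right)$$
as soon as $\log x\ge\sqrt{2\log T\log_2T\log_3T}$ and $T/x\to\infty$.

Theorem 1.5 of [DWZ], following de la Bretèche and Tenenbaum [BT2], requires $\log x\ge(\log T)^{1/2+\varepsilon}$ for this last bound. We extend its range but do not improve its constant.

### 1.4. Prescribed intervals

The bounds containing $\log_3T$ are not known on a prescribed interval $[T,2T]$. There, to my knowledge, the record is Soundararajan's [S]:
$$\max_{T\le t\le2T}|\zeta(\tfrac12+it)|\ge\exp\left((1+o(1))\sqrt{\log T/\log_2T}\right).$$
For zeta sums twisted by an arbitrary unimodular completely multiplicative function, Xu and Yang [XY] and [DSWZZ] obtain (2) with constants $g\le1$.

**Theorem 4.** Suppose that $N=T/x\to\infty$ and $\log x/\sqrt{\log N\log_2N}\to\infty$. Uniformly over intervals $I$ of length $T$ and completely multiplicative $f$ with $|f|=1$,
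$$\max_{t\in I}\Big|\sum_{n\le x}f(n)n^{it}\Big|\ge\sqrt x\exp\left((\sqrt2+o(1))\sqrt{\frac{\log N}{\log_2N}}\right).$$

**Corollary 2.** As $T\to\infty$,
$$\max_{T\le t\le2T}|\zeta(\tfrac12+it)|\ge\exp\left((\sqrt2+o(1))\sqrt{\frac{\log T}{\log_2T}}\right).$$

### 1.5. Methods and credit

Separating small and large primes in high moments follows [GS] and Harper [Ha]. The new point in Theorem 1 is to take moments only of the part free of small primes, with the order of the moment adapted to the length of that part.

Theorem 2(a) uses a long resonator with weights depending on $p$, as in Aistleitner, Mahatab and Munsch [AMM].

Theorems 3 and 4 use one resonator supported on rational numbers. Its weights are modelled on [S] and on Bondarenko and Seip [BS]. The idea of both multiplying and dividing by primes comes from the extremal sets of [BT2]. The gain in Theorem 4 arises because rationals $a/b$ with $ab\le N$ are as well spaced, logarithmically, as integers up to $N$.

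## 2. Tools

If the real numbers $\omega_r$ are $\delta$-separated and $I$ is an interval of length $T$, then by [MV],
$$\int_I\Big|\sum_rc_re^{i\omega_rt}\Big|^2dt=(T+O(1/\delta))\sum_r|c_r|^2. \tag{3}$$
We also use the Fejér identity
$$\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{i\omega t}dt=TK(T\omega),\qquad K(v)=\Big(\frac{\sin(v/2)}{v/2}\Big)^2. \tag{4}$$
Here $K\ge0$, $K(0)=1$, and $K\ge0.9$ on $[-1,1]$. Chebyshev's bound and partial summation give
$$\sum_{p>z}p^{-\sigma}\ll\frac{\sigma}{\sigma-1}\,\frac{z^{1-\sigma}}{\log z}\qquad(\sigma>1,\ z\ge2). \tag{5}$$

Let $g$ now denote a Steinhaus random completely multiplicative function, and let $d_k$ be the $k$-fold divisor function. The next lemma is standard.

**Lemma 1.** For an integer $k\ge1$ and a finite sequence $(c_n)$,
$$\mathbb E\Big|\sum c_ng(n)\Big|^{2k}\le\Big(\sum|c_n|^2d_k(n)\Big)^k.$$
If $c_n=0$ for $n>T^{1/k}$ and $I$ has length $T$, then, with an absolute constant,
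$$\frac1T\int_I\Big|\sum c_nn^{it}\Big|^{2k}dt\ll\mathbb E\Big|\sum c_ng(n)\Big|^{2k}.$$

*Proof.* The expectation equals $\sum_n|\sum_{n_1\cdots n_k=n}c_{n_1}\cdots c_{n_k}|^2$. The first claim follows from Cauchy–Schwarz and $d_k(n_1\cdots n_k)\le\prod d_k(n_i)$. The second follows from (3). ∎

For $x\ge z\ge2$, define $\alpha=\alpha(x,z)$ by $\sum_{p\le z}\log p/(p^\alpha-1)=\log x$. Put
$$u=\frac{\log x}{\log z},\qquad U=U(x,z)=u\log(u+1),\qquad\Delta=\Delta(x,z)=\frac U{\log z}.$$
We quote three standard estimates.

* **(F1)** $z^{1-\alpha}\asymp U$ for $\log^2x\le z\le x$. This is the usual saddle point estimate from [HT].
* **(F2)** $\Psi(x/d,z)\ll d^{-\alpha}\Psi(x,z)$ for $d\ge1$ [BT1, Théorème 2.4].
* **(F3)** $\Psi(dx,z)\ll d^{\alpha}\Psi(x,z)$ for $1\le d\le z$ [HT, Theorem 3].

For large $z$ in the range of (F1), we have $\log2\le U\le\log x\le\sqrt z$, and hence $1/3\le\alpha\le2$.

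**Lemma 2.** There is an absolute constant $c_1>0$ such that, for large $z$ with $\log^2x\le z\le x/2$,
$$\Psi(x,2z)\ge e^{c_1\Delta(x,z)}\Psi(x,z).$$

*Proof.* Let $p\in(z,2z]$ be prime. Since $\Psi(x,p)-\Psi(x,p-1)=\Psi(x/p,p)$,
$$\log\frac{\Psi(x,p)}{\Psi(x,p-1)}\ge\frac{\Psi(x/p,p)}{\Psi(x,p)}.$$
We claim that the right side is $\gg U/z$. If $x<p^2$, then $U\asymp1$ and $\Psi(x/p,p)=\lfloor x/p\rfloor\ge x/(2p)$, which suffices. If $x\ge p^2$, apply (F3) and (F1) at $(x/p,p)$, noting that $U(x/p,p)\asymp U(x,z)$.

Summing over the $\gg z/\log z$ primes in $(z,2z]$ proves the lemma. ∎

## 3. Proof of Theorem 1

Write $L=\log T$. Norms are taken with respect to $dt/T$ on $I$. Implied constants are absolute, and in particular independent of $C$.

### Step 1: the exceptional set

Let $z\in[L,L^5]$ be a power of $2$. Put $J=L/\log z$ and $\mathcal B=\{1<b\le T:P^-(b)>z\}$. Define
$$B(v,Y;t)=\sum_{\substack{b\in\mathcal B,\ b\le v\\P^+(b)>Y}}b^{it},\qquad B^*(w;t)=\max_{v\le w,\ Y\ge z}|B(v,Y;t)|.$$
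For integers $1\le j\le J$, let $\mathcal W_j$ be the set of powers of $2$ in $(z^j,z^{j+1}]$, and let $k_j=\max(1,\lfloor J/(j+1)\rfloor)$. Then
$$\frac J{4j}\le k_j\le\frac Jj,\qquad\min(w,T)^{k_j}\le T\quad(w\in\mathcal W_j). \tag{6}$$
For $w\in\mathcal W_j$, write $k=k_j$ and $M(w)=\sum_{b\in\mathcal B,\,b\le w}d_k(b)$. We claim that
$$\|B^*(w;\cdot)\|_{2k}\le C_1e^jM(w)^{1/2}. \tag{7}$$

Suppose first that $\log w\le\sqrt L$. The maximum defining $B^*$ involves at most $w^2$ different sums, so Lemma 1 gives $\|B^*\|_{2k}\ll w^{1/k}M(w)^{1/2}$. By (6), $k\ge L/(4\log w)$. Hence $w^{1/k}\le e^4$, and (7) follows.

Suppose next that $\log w>\sqrt L$. We use the Rademacher–Menshov decomposition. Each sum $B(v,Y;t)$ splits into sums over sets
$$\{b\in\mathcal B:b\in I_1,\ P^+(b)\in I_2\},$$
where $I_1,I_2\subset(0,w]$ have the form $(m2^r,(m+1)2^r]$, and each pair of lengths occurs at most once.

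For a fixed pair of lengths these sets are disjoint. By Lemma 1, the $2k$-th moments of the corresponding sums therefore add up to $O(M(w)^k)$. There are $O(\log^2w)$ pairs of lengths, so $\|B^*\|_{2k}\ll(\log w)^2M(w)^{1/2}$. Finally, $\sqrt L<\log w\le10j\log L$ implies $(\log w)^2\le e^j$ for large $T$. This proves (7).

By Markov's inequality and (6), the bound
$$B^*(w;t)\le C_1(e\lambda)^jM(w)^{1/2} \tag{8}$$
fails on a set of measure at most $T\lambda^{-2jk_j}\le T\lambda^{-L/(10\log L)}$. Let $E$ be the union of these sets over the $O(L\log L)$ pairs $(z,w)$. Then $\operatorname{meas}E\le T\lambda^{-L/(11\log L)}$, as required.

### Step 2: reduction to a sum over blocks

Fix $t\in I\setminus E$, and let $x,y$ be as in the theorem. We may assume $x>y$, since otherwise both conclusions are trivial.

Let $y'=\min(y,L^5)$, and let $z$ be the power of $2$ in $(y'/4,y'/2]$. For large $T$,
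$$z\ge\tfrac14C\lambda^2(L\log L+\log^2x). \tag{9}$$
Let $\alpha,U,\Delta$ refer to $(x,z)$. For any $Y\ge z$, unique factorization gives
$$D_Y:=S(x,t)-\Psi(x,Y;t)=\sum_{P^+(a)\le z}a^{it}B(x/a,Y;t).$$
Only terms with $x/a>z$ contribute. By (F2), the number of $a$ with $w/2<x/a\le w$ is $O(w^{-\alpha}\Psi(x,z))$. So (8) gives
$$|D_Y|\ll\Psi(x,z)\sum_{j\le J}(e\lambda)^j\sum_{w\in\mathcal W_j}w^{-\alpha}M(w)^{1/2}. \tag{10}$$

### Step 3: Rankin's method in each block

For $s\ge0$, put
$$\beta=\alpha+\frac{s-\log(e^2\lambda)}{\log z}.$$
By (F1), $z^{2\beta-1}\asymp e^{2s}z/(\lambda U)^2$. By (9), the quantity $z/(\lambda U)^2$ is always at least $C/4$, and it is at least $\sqrt L$ when $U\le L^{1/4}$.

Set $\eta=1$ if $U\le L^{1/4}$, and $\eta=\log z$ otherwise. For large $C$ it follows that $2\beta-1\gg1/\eta$. In both cases $\sqrt\eta\le1+\Delta$.

Now (5) and (6) give
$$G_j:=\sum_{b\in\mathcal B}\frac{d_{k_j}(b)}{b^{2\beta}}\le\prod_{p>z}(1-p^{-2\beta})^{-k_j}-1\le\exp\Big(\frac{H^2e^{-2s}}j\Big)-1,$$
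where $H=C_2\lambda\Delta\sqrt{\eta L/z}$ and $C_2$ is absolute.

For $w\in\mathcal W_j$ we have $w^{\beta-\alpha}\le e^{2sj}(e^2\lambda)^{-j}$. Summing a geometric series gives $\sum_{w\in\mathcal W_j}w^{-2\beta}M(w)\le2G_j$. Since $|\mathcal W_j|\ll\log z$, Cauchy–Schwarz bounds the $j$-th term of the sum in (10) by
$$O\big(e^{-j}e^{2sj}\sqrt{G_j\log z}\big).$$

Choose $s=\max(0,\log(H/j))$. Then $e^{2sj}\le e^H$, and
$$H^2e^{-2s}/j=\min(j,H^2/j)\le\min(H,H^2).$$
Thus $G_j\le H^2e^H$. Summing over $j$ yields
$$|D_Y|\ll\Psi(x,z)\sqrt{\log z}\,He^{2H}.$$

### Step 4: conclusion

Put $\delta=\lambda\sqrt{L\log L/z}$, so that $\delta\le2/\sqrt C$. Then $H\ll\delta\Delta$ and $H\sqrt{\log z}\ll\delta\Delta(1+\Delta)$. For large $C$ we have $2H\le c_1\Delta/2$, and so
$$|D_Y|\ll\delta\Delta(1+\Delta)e^{c_1\Delta/2}\Psi(x,z)\ll\delta(e^{c_1\Delta}-1)\Psi(x,z).$$
Since $2z\le y<x$, Lemma 2 gives
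$$|D_Y|\le C_3\delta\,\big(\Psi(x,y)-\Psi(x,z)\big)\qquad(Y\ge z).$$
Taking $Y=y$ proves the approximation. Taking $Y=z$, with $C$ so large that $C_3\delta\le1$, gives $|S(x,t)|\le\Psi(x,z)+|D_z|\le\Psi(x,y)$. ∎

## 4. Proof of Theorem 2

**Part (a).** Put $Y=2y$ and $\Delta=\Delta(x,y)$. Let $\kappa\in(0,1)$ be a small absolute constant. Define a completely multiplicative function $a$ by $a(p)=e^{-\kappa p/Y}$ for $p\le Y$, and $a(p)=0$ otherwise.

By (F2) and (F1), the mean of $-\log a(n)$ over the $Y$-friable integers $n\le x$ is
$$\frac\kappa Y\sum_{p\le Y}\sum_{m\ge1}p\,\frac{\Psi(x/p^m,Y)}{\Psi(x,Y)}\ll\frac\kappa Y\sum_{p\le Y}p^{1-\alpha(x,Y)}\ll\kappa\Delta.$$
For small $\kappa$, Jensen's inequality and Lemma 2 therefore give
$$\sum_{n\le x}a(n)\ge e^{-c_1\Delta/2}\Psi(x,2y)\ge e^{c_1\Delta/2}\Psi(x,y)\ge\Psi(x,y)+1. \tag{11}$$
The last step uses $\Delta\Psi(x,y)\gg y/\log y$.

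Let $R(t)=\sum_ma(m)m^{it}=\prod_{p\le Y}(1-a(p)p^{it})^{-1}$. Then
$$\log|R(t)|\le\log R(0)\le\sum_{p\le Y}\log\frac{2Y}{\kappa p}\ll\frac y{\log y}. \tag{12}$$
Let $\nu$ be the measure $(1-|t|/T)|R(t)|^2dt$ on $[-T,T]$, and let $Z$ be its total mass. By (4), $Z\ge T$ and
$$\int n^{it}d\nu=T\sum_{m,m'}a(m)a(m')K\Big(T\log\frac{nm}{m'}\Big)\ge a(n)Z,$$
on keeping only the terms with $n\mid m'$. By (11), $\int\operatorname{Re}S(x,t)\,d\nu\ge(\Psi(x,y)+1)Z$.

Since $|S|\le x$, the set where $\operatorname{Re}S(x,t)\ge\Psi(x,y)$ has $\nu$-measure at least $Z/x$. Its Lebesgue measure is therefore at least $T/(xR(0)^2)$. This set is symmetric about $0$, and $\log x\le\sqrt y$. So (12) proves the claim.

For characters, give $\chi$ the weight $|\sum_m a(m)\chi(m)|^2$ and use orthogonality in place of (4). The total mass $Z$ is at least $q-1$, and the weighted sum of $\chi(n)$ is again at least $a(n)Z$. The rest is unchanged.

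**Part (b).** We may assume that $y$ is large in terms of $\varepsilon$. Put $z=y/2$, and let $\alpha,U,\Delta$ refer to $(x,z)$. Set
$$D(t)=S(x,t)-\Psi(x,z;t),\qquad k=\Big\lfloor\frac{\kappa z}{(1+\Delta)\log z}\Big\rfloor,$$
where $\kappa=\kappa(\varepsilon)$ is small. Then $k\ge1$ and $k\log x\le y\log y\le\log T$.

By the second part of Lemma 1, we may pass to the Steinhaus model. Condition on the values $g(p)$ for $p\le z$. The sum becomes $\sum_{b>1,\,P^-(b)>z}c_bg(b)$, where $|c_b|\le\Psi(x/b,z)\ll b^{-\alpha}\Psi(x,z)$. The first part of Lemma 1 gives
$$\frac1T\int_0^T|D|^{2k}dt\ll\big(C_4\Psi(x,z)^2(e^v-1)\big)^k,\qquad v=-k\sum_{p>z}\log(1-p^{-2\alpha}).$$
By (F1), $2\alpha-1\gg_\varepsilon1$. So (5) gives
$$v\ll_\varepsilon\frac{kU^2}{z\log z}\le\frac{\kappa\Delta^2}{1+\Delta}.$$

If $|S(x,t)|\ge\Psi(x,y)$, then Lemma 2 gives
$$|D(t)|\ge(e^{c_1\Delta}-1)\Psi(x,z)\ge c_1\Delta e^{c_1\Delta/2}\Psi(x,z).$$
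For small $\kappa$, the proportion of such $t$ is therefore
$$\ll\Big(\frac{C_4ve^v}{c_1^2\Delta^2e^{c_1\Delta}}\Big)^k\le e^{-k(1+c_1\Delta/2)}\le e^{-c_\varepsilon y/\log y}.\qquad∎$$

## 5. A resonator on the rationals

Fix $0<\varepsilon<1/10$, and now let $L=\log N\to\infty$. Error terms in this section may depend on $\varepsilon$.

Let $\mathcal P$ be the set of primes in $(L\log^2L,L^{1/\varepsilon}]$, so that $\sum_{p\in\mathcal P}1/p\ll1$. We assign a cost $c_p$ to each prime in one of two ways, and put $\Sigma=\sum_{p\in\mathcal P}1/(pc_p)$. The prime number theorem gives:

* **Case I:** $c_p=\log(p/L)$, and $\Sigma\sim\log_2L/\log L$.
* **Case II:** $c_p=\log p$, and $\Sigma\sim(1-\varepsilon)/\log L$.

In either case define
$$r_p=\frac1{c_p\sqrt p}\sqrt{\frac{(1-3\varepsilon)L}{2\Sigma}},\qquad\rho_p=2r_p\sqrt{1-2r_p^2},\qquad W=\sum_{p\in\mathcal P}\frac{\rho_p}{\sqrt p}.$$
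Then
$$\max_p r_p=o(1),\qquad\sum_p2r_p^2c_p=(1-3\varepsilon)L,\qquad W\sim\sqrt{2(1-3\varepsilon)L\Sigma}. \tag{13}$$

Put $F_p(0)=\sqrt{1-2r_p^2}$ and $F_p(\pm1)=r_p$. For a rational number $\xi=\prod_{p\in\mathcal P}p^{v_p}$ with all $v_p\in\{-1,0,1\}$, set
$$F(\xi)=\prod_{p\in\mathcal P}F_p(v_p),\qquad h(\xi)=\sum_{p\in\mathcal P}|v_p|c_p.$$
Set $F=0$ on all other positive rationals. Then $\sum_\xi F(\xi)^2=1$. Define
$$Q=\{\xi:F(\xi)>0,\ h(\xi)\le(1-\varepsilon)L\},\qquad\Gamma=\sum_{n,n'\le x}\ \sum_{\substack{\xi,\xi'\in Q\\n\xi=n'\xi'}}F(\xi)F(\xi').$$

The numbers $\pi_p=\rho_p/(W\sqrt p)$ form a probability distribution on $\mathcal P$. Let $m=\sum_p\pi_p\log p$. In both cases $m\le\varepsilon^{-1}\log L$. In Case I, $\pi_p\sim1/(pc_p\Sigma)$ and $\log p=\log L+c_p$, so
$$m=\log L+O(1/\Sigma)\sim\log L. \tag{14}$$

**Proposition.** In either case, let $k$ be an integer with $L^{1/5}\le k\le W$ and $(1+\varepsilon)km\le\log x$. Then
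$$\Gamma\ge x\exp\big((2+o(1))\Phi(k,W)\big).$$

*Proof.* Let $a,b$ be coprime, each a product of $k$ distinct primes of $\mathcal P$. Put $\rho(ab)=\prod_{p\mid ab}\rho_p$. Factoring over the primes gives $\sum_\xi F(\xi)F(\xi a/b)=\rho(ab)$.

Consider the probability distribution $F(\xi)F(\xi a/b)/\rho(ab)$ on $\xi$. For $p\nmid ab$, the exponent $v_p$ has law $F_p^2$. By (13) and Markov's inequality, with probability at least $\varepsilon$,
$$\sum_{p\nmid ab}|v_p|c_p\le(1-2\varepsilon)L.$$
The primes dividing $ab$ contribute at most $2k\varepsilon^{-1}\log L=o(L)$ to each of $h(\xi)$ and $h(\xi a/b)$. On this event, therefore, both rationals lie in $Q$. Hence
$$\sum_{\xi\in Q,\ \xi a/b\in Q}F(\xi)F(\xi a/b)\ge\varepsilon\rho(ab). \tag{15}$$

Call $(a,b)$ *good* if, in addition, $\log a$ and $\log b$ both lie within $k^{2/3}$ of $km$. For a good pair, $a,b\le x$ and $\max(a,b)\le\sqrt{ab}\,e^{k^{2/3}}$. So the number of pairs $n,n'\le x$ with $n/n'=a/b$ is
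$$\Big\lfloor\frac x{\max(a,b)}\Big\rfloor\ge\frac{xe^{-k^{2/3}}}{2\sqrt{ab}}. \tag{16}$$

Now draw $2k$ primes independently with law $\pi$. Let $a$ be the product of the first $k$, and $b$ the product of the rest. The probability of a repeated prime is at most
$$2k^2\sum_p\pi_p^2\le2\sum_p\rho_p^2/p=o(1).$$
Each of $\log a$ and $\log b$ has mean $km$ and variance $O(k\log^2L)=o(k^{4/3})$. By Chebyshev's inequality, $(a,b)$ is good with probability at least $1/2$.

A given good pair occurs with probability $k!^2\rho(ab)/(W^{2k}\sqrt{ab})$. Consequently
$$\sum_{(a,b)\text{ good}}\frac{\rho(ab)}{\sqrt{ab}}\ge\frac{W^{2k}}{2\,k!^2}.$$
Together with (15) and (16), this gives $\Gamma\ge\frac\varepsilon4xe^{-k^{2/3}}W^{2k}/k!^2$. Stirling's formula and the inequality $\Phi(k,W)\ge k$ finish the proof. ∎

## 6. Proofs of Theorems 3 and 4

### Proof of Theorem 3

Use Case I. By Rankin's method and (5),
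$$|Q|\le e^{(1+\varepsilon)(1-\varepsilon)L}\prod_{p\in\mathcal P}\big(1+2(L/p)^{1+\varepsilon}\big)=e^{(1-\varepsilon^2+o(1))L}\le N.$$
As in [A] and [BS], we merge nearby frequencies. For $j\in\mathbb Z$ put
$$Q_j=\{\xi\in Q:j\le T\log\xi<j+1\},\qquad R_j=\Big(\sum_{\xi\in Q_j}F(\xi)^2\Big)^{1/2},$$
and let $R(t)=\sum_jR_je^{ijt/T}$. Cauchy–Schwarz gives $|R(t)|^2\le|Q|\le N$. Parseval's identity gives $\int_{-T}^T|R|^2dt\le2\pi T$. By (4),
$$\int_{-T}^T\Big(1-\frac{|t|}T\Big)|S(x,t)R(t)|^2dt=T\sum_{n,n'\le x}\sum_{j,j'}R_jR_{j'}K\Big(T\log\frac n{n'}+j-j'\Big). \tag{17}$$

Fix $n,n',j,j'$, and consider the pairs $(\xi,\xi')\in Q_j\times Q_{j'}$ with $n\xi=n'\xi'$. If such a pair exists, the argument of $K$ lies in $(-1,1)$. Each member of a pair determines the other, so Cauchy–Schwarz gives $\sum F(\xi)F(\xi')\le R_jR_{j'}$ over these pairs. Hence (17) is at least $0.9\,T\Gamma$.

By (3) and $x\le X$, the range $|t|\le X$ contributes $O(NXx)=O(Tx)$ to (17). Since $|S(x,t)|$ is even in $t$,
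$$\max_{X\le t\le T}|S(x,t)|^2\ge\frac{0.9}{2\pi}\Gamma-O(x). \tag{18}$$

Let $u=\log x/\log L$ and $V=\sqrt{2L\log_2L/\log L}$. Take $k=\lfloor(1-2\varepsilon)\min(u,W)\rfloor$. By (14) and $\log x\ge L^{1/4}$, the Proposition applies.

By (13), $W\ge(1-5\varepsilon)V$ and $k\ge(1-5\varepsilon)\min(u,V)$. Thus $\Phi(k,W)\ge(1-5\varepsilon)\Phi(u,V)$. Insert the resulting bound for $\Gamma$ in (18), and let $\varepsilon\to0$. ∎

### Proof of Theorem 4

Use Case II. For a positive rational $a/b$ in lowest terms, call $ab$ its *height*. Height is submultiplicative and invariant under inversion. Each $\xi\in Q$ has height $e^{h(\xi)}\le N^{1-\varepsilon}$. So each $n\xi$ with $n\le x$ has height at most $TN^{-\varepsilon}$.

If $A/B$, in lowest terms, is the quotient of two distinct such numbers, then $\min(A,B)\le\sqrt{AB}\le TN^{-\varepsilon}$. Therefore
$$|\log(A/B)|\ge\log\Big(1+\frac1{\min(A,B)}\Big)\ge\frac{N^\varepsilon}{2T}. \tag{19}$$

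Extend $f$ multiplicatively to the positive rationals. Put
$$S_f(t)=\sum_{n\le x}f(n)n^{it},\qquad R(t)=\sum_{\xi\in Q}F(\xi)f(\xi)\xi^{it}.$$
Then
$$S_f(t)R(t)=\sum_\omega f(\omega)\omega^{it}\sum_{\substack{n\le x,\ \xi\in Q\\n\xi=\omega}}F(\xi).$$
The squared moduli of these coefficients sum to $\Gamma$. By (3) and (19),
$$\int_I|S_fR|^2dt=(1+o(1))T\Gamma,\qquad\int_I|R|^2dt\le(1+o(1))T.$$
Hence $\max_I|S_f|^2\ge(1+o(1))\Gamma$.

Take $k=\lfloor W\rfloor$. Then $km\ll_\varepsilon\sqrt{L\log L}=o(\log x)$, so the Proposition applies. It gives
$$\max_I|S_f|\ge\sqrt x\,e^{(1+o(1))W},\qquad W\sim\sqrt{2(1-3\varepsilon)(1-\varepsilon)L/\log L}.$$
Letting $\varepsilon\to0$ proves the theorem. ∎

### Proof of Corollary 2

Let $x=\lfloor\exp((\log T)^{2/3})\rfloor+\frac12$ and $t\in[5T/4,7T/4]$. Perron's formula gives
$$\overline{S(x,t)}=\frac1{2\pi i}\int_{2-iT/4}^{2+iT/4}\zeta(s+it)\frac{x^s}s\,ds+O(x^3/T).$$
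Move the contour to $\operatorname{Re}s=\frac12$. No pole is crossed. Since $\zeta(s+it)\ll T^{1/2}$ on the horizontal sides, they contribute $O(x^2T^{-1/2})$. Thus
$$|S(x,t)|\ll1+\sqrt x\,\log T\max_{T\le v\le2T}|\zeta(\tfrac12+iv)|.$$
Now apply Theorem 4 with $f=1$ on $[5T/4,7T/4]$, where $\log N\sim\log T$. ∎
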